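\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\PU}{\mathbb{P}_{\mathrm{U}}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}
\title{Prevarieties of Logic via One Binary Operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Moraschini and Raftery's theorem
that each prevariety is categorically equivalent to a prevariety of logic.
The required class is defined by identities in one extra binary operation, so
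it inherits its closure properties, and the equivalence comes down to a single
explicit isomorphism. We also shorten the proof that varieties of logic obey
no nontrivial congruence equation in $\land,\lor,\circ$, and show that one
variety of groupoids refutes all such equations.
\end{abstract}

\maketitle

\section{Prevarieties of Logic}

We write $\mathbb{I}$, $\mathbb{H}$, $\mathbb{S}$, $\mathbb{P}$ and $\PU$ for
the class operators that form isomorphic copies, homomorphic images,
subalgebras, products and ultraproducts. A \emph{prevariety} is a class of
algebras of one signature that is closed under $\mathbb{I}$, $\mathbb{S}$ and
$\mathbb{P}$. It is a \emph{quasivariety} if it is also closed under $\PU$, and
a \emph{variety} if it is also closed under $\mathbb{H}$. Every variety is a
quasivariety. Algebras are nonempty, and a class of algebras is viewed as a
category whose arrows are all homomorphisms between its members.

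Our logical terminology is that of \cite{MR19}; for its background, see
\cite{BP89,Fon16}.

\begin{defn}
A prevariety $\M$ is a \emph{prevariety of logic} if there are a set $\btau$ of
pairs of unary terms and a set $\brho$ of binary terms, called
\emph{transformers}, such that $\M$ satisfies
\begin{equation}\label{logic}
x\approx y\;\Longleftrightarrow\;
\big(\delta(\rho(x,y))\approx\varepsilon(\rho(x,y))
\text{ for all }\pr{\delta,\varepsilon}\in\btau,\ \rho\in\brho\big).
\end{equation}
\emph{Quasivarieties} and \emph{varieties of logic} are defined likewise.
\end{defn}

Say that an assignment of variables in a member of $\M$ \emph{designates} a
term $\varphi$ if it satisfies $\delta(\varphi)\approx\varepsilon(\varphi)$ for
all $\pr{\delta,\varepsilon}\in\btau$. For a set $\Gamma$ of terms,
$\Gamma\vdash_{\M,\btau}\varphi$ means that every such assignment designating
all members of $\Gamma$ designates $\varphi$. The logics $\vdash_{\M,\btau}$
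that arise from (\ref{logic}) are the \emph{algebraizable} ones, and $\M$ is
the \emph{equivalent algebraic semantics} of $\vdash_{\M,\btau}$. This logic is
\emph{finitely algebraizable} if $\brho$ can be taken finite. It is
\emph{finitary} if each consequence of a set $\Gamma$ is a consequence of a
finite subset of $\Gamma$.

\begin{remk}\label{idempotent}
Suppose that $\M$ is \emph{idempotent}, i.e., it satisfies $t(x)\approx x$ for
every unary term $t$. Then the right side of (\ref{logic}) is always true. So,
as noted in \cite{MR19}, an idempotent prevariety of logic has only
one-element members.
\end{remk}

\section{Category Equivalences}

Moraschini and Raftery \cite{MR19} showed that, up to category equivalence,
all prevarieties are prevarieties of logic. They replace a prevariety $\K$ by
the class $\K^{[2]}$ of isomorphic copies of the second matrix powers of its
members. That class has a basic operation for each pair of terms of the same
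positive even arity. Their argument depends on the facts that $\K^{[2]}$ is
equivalent to $\K$ and that each of $\mathbb{S}$, $\mathbb{P}$, $\PU$ and
$\mathbb{H}$ preserves $\K^{[2]}$ if it preserves $\K$. For these they refer to
McKenzie \cite[Thm.~2.3]{McK96} and leave the verifications to the reader.

We shall define the new class by identities instead. No separate argument is
then needed for any class operator, and Lemma~\ref{square} below takes the
place of the theory of matrix powers.

The ingredients have a history. The multiplication
$\pr{a,b}\pr{c,d}=\pr{b,c}$ is that of the \emph{natural central groupoids},
studied and axiomatized by Evans \cite{Eva67} and Knuth \cite{Knu70}; the terms
$(xx)x$ and $x(xx)$ that recover the coordinates occur in this connection in
\cite{KB70}. The idea of presenting a matrix power of a variety by extra
operations that commute with the old ones is found in Taylor \cite{Tay75}.
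The use of squares to obtain (\ref{logic}) is due to \cite{MR19}, and our
transformers are theirs, written in one operation. What is offered here is a
shorter route from the definitions to their theorem.

Fix a prevariety $\K$, with signature $L$. Adjoin a new binary symbol, written
as juxtaposition, and abbreviate $xx$ as $x'$.

\begin{defn}
Let $\K^*$ be the class of algebras in the enlarged signature whose
$L$-reducts belong to $\K$ and which satisfy
\begin{gather}
(xy)(zw)\approx y'z',\qquad x''\approx x,\label{groupoid}\\
f(x_1y_1,\dots,x_ny_n)\approx f(x_1,\dots,x_n)\,f(y_1,\dots,y_n)
\label{commute}
\end{gather}
for every $n\geq 0$ and every $n$-ary $f\in L$.
\end{defn}

For an $L$-algebra $\A$, let $\A^*$ be the direct square $\A\times\A$, expanded
by
\[
\pr{a,b}\pr{c,d}=\pr{b,c},\qquad\text{so that}\quad\pr{a,b}'=\pr{b,a}.
\]
Both $(xy)(zw)$ and $y'z'$ evaluate to the first coordinate of $y$ paired with
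the second coordinate of $z$, so $\A^*$ satisfies (\ref{groupoid}). It
satisfies (\ref{commute}) because the operations of $L$ act coordinatewise.
Hence $\A^*\in\K^*$ whenever $\A\in\K$.

In the other direction, let $\B\in\K^*$ and put $E(\B)=\{b\in B:b'=b\}$. The
first identity in (\ref{groupoid}) specializes to $(xy)'\approx y'x'$. With the
second, this gives
\begin{equation}\label{fixed}
x'x,\ xx'\in E(\B)\quad\text{for all }x\in B.
\end{equation}
Thus $E(\B)$ is nonempty, and by (\ref{commute}) it is closed under the
operations of $L$. It is therefore the universe of a subalgebra $\E(\B)$ of the
$L$-reduct of $\B$, and $\E(\B)\in\K$.

\begin{lem}\label{square}
For each $\B\in\K^*$, the map $\mu\colon\pr{a,b}\mapsto ab$ is an isomorphism
from $\E(\B)^*$ onto $\B$.
\end{lem}

\begin{proof}
By (\ref{commute}), $\mu$ preserves the operations of $L$. It preserves
multiplication because, for $a,b,c,d\in E(\B)$,
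\[
(ab)(cd)=b'c'=bc.
\]
It is surjective by (\ref{fixed}), as every $x\in B$ satisfies
$(x'x)(xx')=x'x'=x''=x$. Finally, if $x=ab$ with $a,b\in E(\B)$, then $x'=ba$,
so
\[
x'x=(ba)(ab)=aa=a\quad\text{and}\quad xx'=(ab)(ba)=bb=b.
\]
Thus $x$ determines $a$ and $b$, and $\mu$ is injective.
\end{proof}

The main theorem of \cite{MR19} follows, with all of its supplementary claims.

\begin{thm}\label{main}
Every prevariety $\K$ is categorically equivalent to a prevariety of logic,
namely $\K^*$, with the finite transformers
\[
\btau=\{\pr{x,x'}\}\quad\text{and}\quad\brho=\{x'y,\ xy'\}.
\]
If $\K$ is a quasivariety \textup{[}resp.\ a variety\textup{]}, then so is
$\K^*$, and the algebraizable logic $\vdash_{\K^*,\btau}$ is finitary.
\end{thm}

\begin{proof}
Identities persist under isomorphic copies, homomorphic images, subalgebras,
products and ultraproducts, and each of these constructions induces the same
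construction on $L$-reducts. So $\K^*$ is a prevariety, and it is a
[quasi]variety if $\K$ is.

The constructions $\A\mapsto\A^*$ and $\B\mapsto\E(\B)$ are functors, acting on
homomorphisms by $h\mapsto h\times h$ and by restriction, respectively. Since
$E(\A^*)$ is the diagonal of $A\times A$, the map $a\mapsto\pr{a,a}$ is an
isomorphism $\A\cong\E(\A^*)$, clearly natural in $\A$. The isomorphism
$\E(\B)^*\cong\B$ of Lemma~\ref{square} is natural in $\B$, because
$g(ab)=g(a)g(b)$ for every homomorphism $g$. Hence $\K$ and $\K^*$ are
equivalent.

By Lemma~\ref{square}, it suffices to check (\ref{logic}) in algebras of the
form $\A^*$. For $x=\pr{a,b}$ and $y=\pr{c,d}$, we have
\[
x'y=\pr{a,c}\quad\text{and}\quad xy'=\pr{b,d}.
\]
Both pairs are fixed by $'$ iff $a=c$ and $b=d$, i.e., iff $x=y$, as required.

Finitarity is the usual compactness argument. Let $\K$ be a quasivariety, and
suppose that $\varphi$ is a consequence of no finite $\Delta\subseteq\Gamma$.
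For each such $\Delta$, choose an assignment in some $\B_\Delta\in\K^*$ that
designates the members of $\Delta$ but not $\varphi$. Take an ultrafilter $U$
on the set of these $\Delta$ that contains $\{\Delta:\gamma\in\Delta\}$ for each
$\gamma\in\Gamma$. The induced assignment in $\prod_\Delta\B_\Delta/U\in\K^*$
satisfies an equation iff the set of coordinates satisfying it belongs to $U$.
It therefore satisfies $\gamma\approx\gamma'$ for all $\gamma\in\Gamma$, but
not $\varphi\approx\varphi'$. So $\Gamma\nvdash_{\K^*,\btau}\varphi$.
\end{proof}

\begin{cor}[\cite{MR19}]
A variety that is categorically equivalent to a variety of logic need not be a
prevariety of logic.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} and Remark~\ref{idempotent} to the variety of
semilattices.
\end{proof}

\begin{remk}
The algebra $\A^*$ has the same term operations of positive arity as the matrix
power $\A^{[2]}$, and no proof of Theorem~\ref{main} can avoid forming powers.
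Indeed, let $F$ be an equivalence from the variety of nonempty sets to a
prevariety of logic $\M$. The free one-generated algebra of $\M$ is isomorphic
to $F(P)$ for some set $P$. The elements of $F(X)$ then correspond naturally to
the homomorphisms $F(P)\to F(X)$, and hence to the members of $X^P$. If $|P|=1$,
then $F(P)$ has one element, so $\M$ is idempotent, contrary to
Remark~\ref{idempotent}. The exponent $2$ is thus the least possible.
\end{remk}

\section{Congruence Equations}

By a \emph{finitary variety of logic} is meant a variety of logic with finite
transformers. By Theorem~\ref{main}, $\K^*$ is one whenever $\K$ is a variety,
and its logic is then finitary and finitely algebraizable. The second main
result of \cite{MR19} says that no nontrivial congruence equation, in the
following sense, holds in all finitary varieties of logic.

\begin{defn}
For binary relations $\alpha,\beta$ on an algebra $\A$, let $\alpha\land\beta$
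be their intersection, $\alpha\circ\beta$ their relational product, and
$\alpha\lor\beta$ the least congruence of $\A$ containing both. A
\emph{congruence equation} is an equation between terms in $\land,\lor,\circ$.
It \emph{fails} in $\A$ if its two sides differ under some assignment of
congruences of $\A$ to its variables, and it fails in a class if it fails in
some member. It is \emph{nontrivial} if it fails in some algebra.
\end{defn}

For a binary relation $\alpha$ on $A$, define $\alpha^*$ on $A\times A$ by
\[
\pr{a,b}\mathrel{\alpha^*}\pr{c,d}\quad\text{iff}\quad
a\mathrel{\alpha}c\ \text{ and }\ b\mathrel{\alpha}d.
\]
The next lemma is proved in \cite{MR19} for $\A^{[2]}$, by interleaving chains
of polynomials obtained from Maltsev's description of generated congruences.
Restricting to the diagonal makes those chains unnecessary.

\begin{lem}\label{embedding}
The map $\alpha\mapsto\alpha^*$ is injective, sends congruences of $\A$ to
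congruences of $\A^*$, and preserves $\land$, $\circ$ and $\lor$. Consequently,
every congruence equation that fails in $\A$ fails in $\A^*$.
\end{lem}

\begin{proof}
The map is injective because $a\mathrel{\alpha}c$ iff
$\pr{a,a}\mathrel{\alpha^*}\pr{c,c}$. It preserves $\land$ and $\circ$, as these
can be computed in each coordinate separately. If $\alpha$ is a congruence of
$\A$, then $\alpha^*$ is a congruence of $\A\times\A$, and it respects
multiplication, which only selects coordinates.

Now let $\alpha,\beta$ be arbitrary, and put $\theta=\alpha^*\lor\beta^*$. The
congruence $(\alpha\lor\beta)^*$ contains $\alpha^*$ and $\beta^*$, so it
contains $\theta$. Conversely, the inverse image of $\theta$ under the
$L$-homomorphism $a\mapsto\pr{a,a}$ is a congruence of $\A$ that contains
$\alpha$ and $\beta$, and hence $\alpha\lor\beta$. So, if
$\pr{a,c},\pr{b,d}\in\alpha\lor\beta$, then
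\[
\pr{a,b}=\pr{a,a}\pr{b,b}\;\mathrel{\theta}\;\pr{c,c}\pr{d,d}=\pr{c,d}.
\]
Thus $(\alpha\lor\beta)^*=\theta$. The last assertion follows by applying the
map to congruences of $\A$ at which the equation fails.
\end{proof}

\begin{thm}[\cite{MR19}]\label{equations}
For each nontrivial congruence equation, there is a finitary variety of logic
in which it fails.
\end{thm}

\begin{proof}
If the equation fails in $\A$, then it fails in $\A^*$, by
Lemma~\ref{embedding}. And $\A^*\in\K^*$, where $\K$ is the variety of all
algebras in the signature of $\A$.
\end{proof}

In fact, the variety can be chosen independently of the equation.

\begin{cor}\label{one}
The groupoids satisfying \textup{(\ref{groupoid})} form a finitary variety of
logic in which every nontrivial congruence equation fails.
\end{cor}

\begin{proof}
This variety is $\K^*$, where $\K$ consists of all algebras in the empty
signature. By Theorem~\ref{main} and Lemma~\ref{embedding}, it is enough to show
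that an equation failing in an algebra $\A$ also fails in the bare set $A$.

The reflexive relations that are compatible with the operations of $\A$ are
closed under intersections, relational products, converses and unions of
increasing sequences. For two such relations $\alpha,\beta$, the equivalence
relation generated by $\alpha\cup\beta$ is the union of the increasing sequence
of relational powers $(\alpha\circ\beta\circ\alpha^{-1}\circ\beta^{-1})^n$,
$n\geq 1$. It is therefore a congruence of $\A$, so $\alpha\lor\beta$ is the
same in $\A$ as in $A$. By induction, each term in $\land,\lor,\circ$ takes the
same value in $\A$ and in $A$ when its variables are assigned congruences
of $\A$.
\end{proof}

For equations in $\land$ and $\lor$ alone, a single variety with the property in
Corollary~\ref{one} was found earlier by Blok and Raftery \cite{BR01}; see the
discussion at the end of \cite{MR19}. The variety used here is, by
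Lemma~\ref{square}, exactly the class of natural central groupoids.

\end{document}
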